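\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\re}{Re}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hV}{\widehat{V}}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{qu}[theo]{Question}

\title[Finiteness properties of K\"ahler groups]{Dependence on coefficients of the finiteness properties of K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the homological finiteness properties of K\"ahler groups depend on the coefficients. Let $d_p\geq 0$ be integers indexed by the primes, almost all zero. For every large $k$, we construct a smooth projective surface whose fundamental group has finiteness length $k$ over $\bQ$ and $k-d_p$ over $\bF_p$, for all $p$. In particular, a K\"ahler group of type $FP_k(\bQ)$ need not be of type $F_k$.
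\end{abstract}

\maketitle

\section{\bf Introduction}

All varieties in this note are complex, and all coefficient rings are commutative and non-zero. A group is {\it projective} (resp.\ {\it K\"ahler}) if it is the fundamental group of a smooth projective variety (resp.\ of a compact K\"ahler manifold). A group $G$ is {\it of type $FP_m(R)$} if the trivial $RG$-module $R$ has a projective resolution which is finitely generated in degrees $\leq m$. The supremum of such $m$ is {\it the finiteness length} $\fl_R(G)$. We say that $G$ is {\it of type $F_m$} if it has a classifying space with finite $m$-skeleton. A K\"ahler group is finitely presented, so it is of type $F_m$ exactly when it is of type $FP_m(\bZ)$.

For finitely presented groups in general, the ring matters. Bestvina and Brady \cite{BB} attached to each finite flag complex a group which is of type $FP_m(R)$ if and only if the complex is $(m-1)$-acyclic over $R$. However, such a group is K\"ahler only when it is abelian \cite{DPS1}.

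For K\"ahler groups, Dimca, Papadima and Suciu \cite{DPS2} showed that every finiteness length $\geq 2$ occurs, answering a question of Koll\'ar. Their groups come from fibers of maps from products of curves to an elliptic curve. Further examples were found by Llosa Isenrich \cite{LI}, Bridson--Llosa Isenrich \cite{BL} and Nicol\'as--Py \cite{NP}. The basic tool in this subject is the Morse theory of holomorphic functions with isolated critical points. The Milnor fiber of such a point is a bouquet of spheres, which does not distinguish one field from another. As far as we know, the following has remained unanswered.

\begin{qu}\label{question}
Let $G$ be a K\"ahler group. Is $\fl_{\Bbbk}(G)$ independent of the field $\Bbbk$? If $G$ is of type $FP_m(\bQ)$, is it of type $F_m$?
\end{qu}

We show that both answers are negative. In fact, the loss of finiteness can be prescribed at any finite set of primes.

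\begin{theo}\label{main}
Let $(d_p)$ be non-negative integers indexed by the primes, all but finitely many of them zero. For every sufficiently large integer $k$, there is a smooth projective surface whose fundamental group $G$ is torsion-free, is of type $F_{k-\max d_p}$, and satisfies
$$\fl_{\bQ}(G)=k\qquad\text{and}\qquad \fl_{\bF_p}(G)=k-d_p\quad\text{for every prime } p.$$
\end{theo}

The group $G$ is a direct product of groups from Examples \ref{E1} and \ref{E3}. Example \ref{E1}, a mild extension of \cite{DPS2}, fixes the length over $\bQ$, and Example \ref{E3} lowers the length at one given prime. The latter rests on Example \ref{E2}, an aspherical projective variety with isolated quotient singularities. We do not obtain an explicit lower bound for $k$.

Several ideas come from earlier work. The variety of Example \ref{E2} is a diagonal quotient of cyclic covers, like the threefold of Ein--Lazarsfeld \cite[Example 1.13]{EL}, and the cyclic covers are those of Stover--Toledo \cite{ST}. Deducing asphericity from local hyperbolicity goes back to Gromov (see \cite{Cou1}). The use of one-forms with finitely many zeros on ball quotients is due to Llosa Isenrich and Py \cite{LP}, who build on Simpson \cite{Sim} and Eyssidieux \cite{Eys}.
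\bigskip

In what follows, a ``form'' is a holomorphic $1$-form. If a space $W$ carries a real function $u$, we write $W_t$ for the open set $\{u>t\}$.

\section{\bf Construction of examples}

We compute finiteness lengths with the invariants of Bieri and Renz. Let $M$ be a finite aspherical complex with fundamental group $G$ and universal cover $\widetilde M$. Given a non-zero homomorphism $\chi:G\to\bR$, choose a continuous function $u:\widetilde M\to\bR$ with $u(\gamma x)=u(x)+\chi(\gamma)$. Let $\ell_R(\chi)\leq\infty$ be the least $i$ for which there is a $t$ such that
$$H_i(\widetilde M,\widetilde M_t;R)\longrightarrow H_i(\widetilde M,\widetilde M_s;R)$$
is non-zero for all $s<t$. In the usual notation, $[\chi]\in\Sigma^m(G;R)$ if and only if $m<\ell_R(\chi)$. We need three known facts (see \cite{BR,BG}).
\begin{itemize}
\item[(A)] If $K\subset G$ is normal and $G/K$ is infinite abelian, then $\fl_R(K)=\min\ell_R(\chi)-1$, where $\chi$ runs over the non-zero homomorphisms vanishing on $K$.
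\item[(B)] If $\chi_1,\chi_2$ are non-zero, then on $G_1\times G_2$ one has $\ell_R(\chi_1\oplus\chi_2)\geq\ell_R(\chi_1)+\ell_R(\chi_2)$ (Meinert). Equality holds when $R$ is a field (Bieri--Geoghegan).
\item[(C)] If $M$ is a smooth projective curve of genus $\geq 2$, then $\ell_R(\chi)=1$ for all $\chi\neq0$.
\end{itemize}

\begin{exam}\label{E1} {\bf The group $K_m$.}
Let $B$ be an abelian variety of dimension $g\geq1$. Fix a morphism $C\to B$ from a smooth projective curve of genus $\geq2$ which is surjective on fundamental groups. One can take a ramified double cover if $g=1$, and a general complete intersection of very ample divisors otherwise. For $m\geq 2g+2$, let $\sigma:C^m\to B$ be the sum map and set
$$K_m:=\ker\big(\pi_1(C)^m\longrightarrow\pi_1(B)\big).$$
By (A), (B) and (C), we have $\fl_R(K_m)=m-1$ when $R$ is a field or $\bZ$.

A non-zero form $\omega$ on $B$ has non-zero pull-back to $C$, so $\sigma^*\omega$ has finitely many zeros. The critical locus of $\sigma$ is the union of these zero sets, and thus has dimension $\leq g-1<m-g$. It follows that $\sigma$ is surjective, and that every fiber contains a point where $\sigma$ is a submersion.

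We claim that a general fiber $F$ of $\sigma$ is connected and that $\pi_1(F)\to K_m$ is an isomorphism. Put $W:=C^m\times_B\bC^g$. This manifold is connected with fundamental group $K_m$, and the projection $\hat\sigma:W\to\bC^g$ is proper. For a regular value $b$, identify $F$ with $\hat\sigma^{-1}(b)$ and consider $\rho:=\|\hat\sigma-b\|^2$. Write $\omega_\xi=\sum\xi_i\,dz_i$ for $\xi\in\bC^g$. The analytic set
$$I:=\{(w,\xi)\in W\times(\bC^g\setminus\{0\})\ :\ \hat\sigma^*\omega_\xi\text{ vanishes at }w\}$$
has dimension $\leq g$. A point $w\notin F$ is critical for $\rho$ exactly when $\hat\sigma(w)-\bar\xi=b$ for some $(w,\xi)\in I$. By Sard's theorem, we may choose $b$ so that there are only countably many such points. They form a real analytic set, so they are isolated.

Near each of them, add to $\rho$ the real part of a small general linear function of local coordinates, multiplied by a cut-off function. The critical points outside $F$ become non-degenerate, and the Levi form at these points is still that of $\rho$. It vanishes on $\ker d\hat\sigma$, so the Hessian $Q$ satisfies $Q(iv)=-Q(v)$ on this space. Hence $Q\leq 0$ on a real subspace of dimension $m-g$, and $Q$ has index $\geq m-g\geq3$. Up to homotopy, $W$ is therefore obtained from $F$ by attaching cells of dimension $\geq3$. This proves the claim. By Stein factorization, all fibers of $\sigma$ are connected.
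\end{exam}

{\em Thus $K_m$ is a torsion-free projective group whose finiteness length is $m-1$ over $\bZ$ and over every field. For $g=1$ it is one of the groups of \cite{DPS2}.}

\begin{exam}\label{E2} {\bf The aspherical variety $X_{n,p}$.}
Fix $n\geq3$ and a prime $p$. Fix also a large real number $T$, depending only on $n$, as required in Step 4.
\medskip

{\it Step 1}. Let $\zeta$ be a primitive $8$-th root of unity. The Hermitian form
$$q(z,w)=-\sqrt2\,z_0\bar w_0+z_1\bar w_1+\cdots+z_n\bar w_n$$
over $\bQ(\zeta)$ has signature $(n,1)$, and its conjugate under $\sqrt2\mapsto-\sqrt2$ is positive definite. So $\SU(q,\bZ[\zeta])$ is a cocompact arithmetic lattice of simple type in $\SU(n,1)$. It acts on the complex ball $\bB$, whose metric we normalize to have curvature in $[-4,-1]$. Let $\Gamma$ be the principal congruence subgroup of level $N>2+\cosh T$. It is torsion-free, and $Y_0:=\bB/\Gamma$ is a smooth projective variety.

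Let $e_0,\dots,e_n$ be the standard basis. For $1\leq i\leq n$ and $v\in\Gamma e_i$, we call the totally geodesic hypersurface $v^\perp\subset\bB$ {\it a wall of type $i$}. The walls have the following property:
\begin{equation}\label{sparse}
\text{\it distinct walls at distance $\leq T$ have different types and meet orthogonally.}
\end{equation}
Indeed, let $v\in\Gamma e_i$ and $w\in\Gamma e_j$ define walls at distance $\leq T$. Then $|q(v,w)|\leq\cosh T$. At the definite place, $q(v,w)$ has absolute value $\leq1$ by the Cauchy--Schwarz inequality. So all conjugates of $q(v,w)-\delta_{ij}\in N\bZ[\zeta]$ have absolute value $<N$, which forces $q(v,w)=\delta_{ij}$. If $i\neq j$, the walls meet orthogonally. If $i=j$, then $q(v-w,v-w)=0$, and $v=w$ because $q$ is anisotropic.

By \eqref{sparse}, the walls of type $i$ descend to a smooth divisor $D_i\subset Y_0$, and $\sum D_i$ has simple normal crossings. The set $D_1\cap\dots\cap D_n$ is finite and contains the image of $[e_0]$. We keep the name $D_i$ for the preimage in any finite \'etale cover of $Y_0$.

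We use two theorems on compact ball quotients defined by torsion-free congruence lattices of simple type.
\begin{itemize}
\item[(i)] Some finite \'etale cover has $b_1>0$ (Kazhdan \cite{Kaz}; see also \cite[Chapter VIII]{BW}).
\item[(ii)] Given a smooth totally geodesic divisor $D$ and an integer $p>1$, some finite \'etale cover admits a cyclic cover of degree $p$ branched exactly along the preimage of $D$ (Stover--Toledo \cite[Proposition 5.1]{ST}).
\end{itemize}
\medskip

{\it Step 2}. We construct a finite \'etale cover $Y\to Y_0$, on which the cyclic covers of (ii) exist for all $D_i$, and a morphism $h:Y\to B$ to a non-zero abelian variety, such that
\begin{equation}\label{zeros}
\text{\it $(h|_S)^*\omega$ has finitely many zeros, for all strata $S$ and all forms $\omega\neq0$ on $B$.}
\end{equation}
Here a {\it stratum} is $Y$ itself or a positive-dimensional component of an intersection of some of the $D_i$.

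By (i), there is a subgroup $\Gamma_1\subset\Gamma$ of finite index such that the Albanese variety $B$ of $\bB/\Gamma_1$ has dimension $g\geq1$. Let $\alpha:\bB\to B$ be the induced map. Then $\alpha^*\omega\neq0$ for every form $\omega\neq0$ on $B$.

If $\varphi$ is a non-constant holomorphic function on $\bB$, then the constants and the $\SU(n,1)$-translates of $\varphi$ span a dense subspace of ${\mathcal O}(\bB)$. To see this, view $\bB$ as the unit ball. By averaging over scalar rotations, the closed span contains the homogeneous components of each of its members. It therefore contains a non-zero linear function, hence $z_1$, hence its translate $(2z_1-1)/(2-z_1)$. So it contains all powers of $z_1$, all powers of linear functions, and finally all polynomials.

The group $\SU(q,\bQ(\zeta))$ is dense in $\SU(n,1)$ and commensurates $\Gamma_1$. We deduce that it contains elements $\gamma_1,\dots,\gamma_r$ with the following property: for all $z\in\bB$ and $\omega\neq0$, the $g$-jets at $z$ of the forms $(\alpha\circ\gamma_j)^*\omega$ span the space of $g$-jets of closed forms. Indeed, by compactness, a finite set $E$ suffices for all $[\omega]\in\bP^{g-1}$ and all $z$ in a compact fundamental domain of $\Gamma_1$. We then take for the $\gamma_j$ representatives of the finite set $\Gamma_1\backslash\Gamma_1E\Gamma_1$.

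Choose $Y$ so that the cyclic covers exist and each $\alpha\circ\gamma_j$ descends to a morphism $h_j:Y\to B$. Let $S$ be a stratum, of dimension $e$. The pairs $([\omega],\Xi)$, where $\Xi\subset S$ is the $g$-jet of a smooth curve at some point, form a variety of dimension
$$(g-1)+e+(e-1)g=e(g+1)-1.$$
For each pair, ask that $\sum a_j(h_j|_S)^*\omega$ have zero image in $\Omega^1_S\otimes{\mathcal O}_\Xi$. This imposes $e(g+1)$ independent linear conditions on $a\in\bC^r$, because germs of closed forms surject onto $\Omega^1_S\otimes{\mathcal O}_\Xi$: if the curve is the $z_1$-axis, use $d(z_1^iz_l)$ for $0\leq i\leq g$ and $1\leq l\leq e$. Hence the vectors $a$ which satisfy these conditions for some pair lie in a proper algebraic subset of $\bC^r$.

Take $a\in\bZ^r$ outside these subsets, for all $S$, and put $h:=\sum a_jh_j$. A form with infinitely many zeros on $S$ vanishes along a curve, and so on the $g$-jet of that curve at a smooth point. Thus \eqref{zeros} holds.
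\medskip

{\it Step 3}. Let $Y_i\to Y$ be the cyclic cover of degree $p$ branched along $D_i$. We set
$$V:=Y_1\times_Y\cdots\times_YY_n,\qquad X=X_{n,p}:=V/(\bZ/p),$$
where $\bZ/p$ acts diagonally. Locally, $V\to Y$ extracts $p$-th roots of some coordinates, so $V$ is smooth. It is connected, since it has only one point over each point of $\bigcap D_i$. These points are fixed by $\bZ/p$, which acts freely elsewhere. So the singular set of $X$ is finite and non-empty, and each link is a lens space with fundamental group $\bZ/p$.

We also write $h$ for the induced maps from $V$ and $X$ to $B$. If $v\in V$ lies over $y\notin\bigcap D_i$, then the image of $T_vV$ is the tangent space to the smallest stratum through $y$. By \eqref{zeros}, the form $h^*\omega$ has finitely many zeros on $V$ for every $\omega\neq0$.
\medskip

{\it Step 4}. We prove that the universal cover $\tX$ is contractible. The map $X\to Y$ lifts to a covering $\tX\to\bB$, $x\mapsto\bar x$, branched along the walls. Pulling back lengths of paths makes $\tX$ a proper geodesic space. Write $U(x,\rho)$ for an open metric ball.

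Call $U(y,\rho)\subset\tX$ {\it conical} if every wall meeting $U(\bar y,\rho)$ passes through $\bar y$. In this case $U(\bar y,\rho)$, together with its walls, is a cone with vertex $\bar y$. So the component of its preimage containing $y$ is a cone with vertex $y$, whose rays lift the radial geodesics. This component is $U(y,\rho)$, which is therefore contractible. Since the curvature of $\bB$ is $\leq-1$, radial projection from radius $\lambda+\tau$ to radius $\lambda$ multiplies lengths by at most $e^{-\tau}$.

We observe that
\begin{equation}\label{cone}
\text{\it every ball of radius $\rho\leq2^{-n}T$ lies in a conical ball of radius $\leq2^n\rho$.}
\end{equation}
Indeed, suppose that $U(y,\rho)$ is not conical, and let $H$ be a wall which meets $U(\bar y,\rho)$ and misses $\bar y$. Lift the perpendicular from $\bar y$ to $H$ to a path from $y$ to a point $y'$. Then $U(y,\rho)\subset U(y',2\rho)$. By \eqref{sparse}, the walls through $\bar y$ are orthogonal to $H$, so they contain this perpendicular. Thus $\bar y'$ lies on more walls than $\bar y$. No point lies on more than $n$ walls, so the process stops after at most $n$ steps.

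Next, assume $T\geq2^{n+1}10^8$ and fix $x\in\tX$. By \eqref{cone}, the ball $U(x,2\cdot10^8)$ lies in a conical ball, with center $y$ say. For $a,b\in U(x,10^8)$, put
$$|a|:=d(y,a),\qquad (a|b):=\tfrac12\big(|a|+|b|-d(a,b)\big).$$
A unit speed geodesic $\beta$ from $a$ to $b$ stays in the conical ball. With $\tau_0:=|a|-(a|b)$, the triangle inequality gives $|\beta(\tau)|\geq(a|b)+|\tau-\tau_0|$. Hence the projection of $\beta$ to any radius $\lambda\leq(a|b)$ has length at most $\int_{\bR}e^{-|\tau-\tau_0|}d\tau=2$. Now let $a,b,c\in U(x,10^8)$ and $\lambda:=\min\{(a|b),(b|c)\}$. Joining $a$ to $c$ by two radial segments and two projected geodesics, we get $d(a,c)\leq(|a|-\lambda)+4+(|c|-\lambda)$, that is,
$$(a|c)\geq\min\{(a|b),(b|c)\}-2.$$
A change of base point at most doubles the constant. So every ball of radius $10^8$ in $\tX$ is $4$-hyperbolic.

Gromov's Cartan--Hadamard theorem, in the form \cite[Theorem A.1]{Cou2}, says that a simply connected length space is $300\delta$-hyperbolic if all its balls of some fixed radius $>10^7\delta$ are $\delta$-hyperbolic. So $\tX$ is $1200$-hyperbolic. Consequently, for an absolute constant $d\geq 1$, the Rips complex of finite subsets of $\tX$ of diameter $\leq d$ is contractible \cite[III.$\Gamma$.3.23]{BH}.

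Finally, let $f:S^j\to\tX$ be continuous, with $j\leq2n$. Triangulate $S^j$ so that the image of each simplex has diameter $\leq1$. As the Rips complex is contractible, the triangulation extends to the disc $D^{j+1}$, and $f$ extends to its vertices, with adjacent vertices mapped to points at distance $\leq d$. We extend $f$ over the remaining simplices by induction on their dimension. At each stage, the boundary of a simplex maps into a ball whose radius is bounded in terms of $n$ alone. If $T$ is large in terms of $n$, we can fill it inside the conical ball given by \eqref{cone}. So $\pi_j(\tX)=0$ for $j\leq2n$. Since $\tX$ is a complex of dimension $2n$, it is contractible.
\end{exam}

{\em Thus $X_{n,p}$ is a singular aspherical projective variety, and $\pi_1(X_{n,p})$ is torsion-free and word hyperbolic.}

\begin{exam}\label{E3} {\bf The group $G_{n,p,m}$.}
We keep the notation of Example \ref{E2} and put $\pi:=\pi_1(X)$. Every non-zero homomorphism $\pi_1(B)\to\bR$ is given by the periods of $\re\omega$, for a form $\omega\neq0$ on $B$. Let $\chi:\pi\to\bR$ be its pull-back by $h$. It is non-zero, because $h^*\omega\neq0$ on the compact manifold $V$. We first show that
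\begin{equation}\label{ell}
\ell_{\bZ}(\chi)\geq2,\qquad \ell_{\bF_p}(\chi)=2,\qquad \ell_{\Bbbk}(\chi)\geq n\ \text{ for every field $\Bbbk$ with $\operatorname{char}\Bbbk\neq p$}.
\end{equation}

{\it Step 1}. Let $\hV:=V\times_X\tX$, an unramified covering of $V$ with $\hV/(\bZ/p)=\tX$. The group $\bZ/p$ permutes the components of $\hV$ transitively and has fixed points, so $\hV$ is connected. Let $u$ be a primitive of $\re h^*\omega$ on $\tX$, and also its pull-back to $\hV$.

Near each of the finitely many zeros of $h^*\omega$ on $V$, add a small general linear function to a local holomorphic primitive and cut off. Taking real parts gives a function $u'$ on $\hV$ with $|u-u'|<1$, such that $du'$ descends to $V$ and all critical points of $u'$ are non-degenerate of index $n$. Consider the upward gradient flow of $u'$ for a metric pulled back from $V$. As $V$ is compact, this flow is complete, and $u'\to+\infty$ along every trajectory which does not converge to a critical point. The remaining trajectories fill countably many submanifolds of real codimension $n$. A general map from a disc of dimension $<n$ misses them, and the flow carries it into $\{u'>t\}$ in finite time. Therefore, as in \cite{LP},
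\begin{equation}\label{conn}
\text{\it the pair $(\hV,\{u'>t\})$ is $(n-1)$-connected for every $t$.}
\end{equation}

We have $\hV_t\subset\{u'>t-1\}\subset\hV_{t-2}$, and the middle set is connected. So $\tX_t$ lies in one component of $\tX_{t-2}$, which gives $\ell_R(\chi)\geq2$ for every $R$. Moreover,
$$H_i(\hV,\hV_t;R)\longrightarrow H_i(\hV,\hV_{t-2};R)$$
is zero for $i<n$. If $p$ is invertible in $R$, then $H_i(\hV,\hV_t;R)\to H_i(\tX,\tX_t;R)$ is surjective by transfer. Hence $\ell_R(\chi)\geq n$ in this case.
\medskip

{\it Step 2}. We show that $\ell_{\bF_p}(\chi)\leq2$. Let $s<t$. Since $\chi\neq0$, the space $\tX$ has infinitely many singular points, and one of them, say $x$, satisfies $u(x)<s$. Let $L$ be its link. As $\tX$ is contractible, excision gives
$$H_1(\tX\setminus\{x\};\bZ)\cong H_2(\tX,\tX\setminus\{x\};\bZ)\cong H_1(L;\bZ)\cong\bZ/p.$$
On the smooth locus $\tX^\circ$, this defines a homomorphism $\phi:\pi_1(\tX^\circ)\to\bZ/p$. It is non-zero on $L$ and zero on the link of every other singular point.

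On the other hand, $\hV\to\tX$ defines a homomorphism $\psi:\pi_1(\tX^\circ)\to\bZ/p$ which is non-zero on every link. Its kernel is $\pi_1(\hV)$, because removing a discrete set from the manifold $\hV$ does not change its fundamental group. As $\phi$ is not a multiple of $\psi$, it is non-zero on $\pi_1(\hV)$.

By \eqref{conn}, every loop in $\hV$ is freely homotopic to a loop in $\hV_t$, which we may take to avoid the fixed points. So there is a loop in $\tX_t$ with non-zero class in $H_1(\tX\setminus\{x\};\bF_p)$. Since $\tX_s\subset\tX\setminus\{x\}$, the map $H_1(\tX_t;\bF_p)\to H_1(\tX_s;\bF_p)$ is non-zero. By contractibility, so is $H_2(\tX,\tX_t;\bF_p)\to H_2(\tX,\tX_s;\bF_p)$. This completes the proof of \eqref{ell}.
\medskip

{\it Step 3}. Take $\sigma:C^m\to B$ as in Example \ref{E1}, for the present $B$ and $m\geq2g+2$. We define the torsion-free group
$$G_{n,p,m}:=\ker\big(h_*+\sigma_*:\pi\times\pi_1(C)^m\longrightarrow\pi_1(B)\big).$$
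A non-zero homomorphism $\pi\times\pi_1(C)^m\to\bR$ vanishing on $G_{n,p,m}$ factors through $\pi_1(B)$, and it is non-zero on each of the $m+1$ factors. So (A), (B), (C) and \eqref{ell} give
\begin{equation}\label{length}
\begin{gathered}
\fl_{\bZ}(G_{n,p,m})=\fl_{\bF_p}(G_{n,p,m})=m+1,\\
\fl_{\Bbbk}(G_{n,p,m})\geq m+n-1\quad\text{if }\operatorname{char}\Bbbk\neq p.
\end{gathered}
\end{equation}

It remains to see that this group is projective. Let $X'\to X$ be a projective resolution. Since $X$ has quotient singularities, $\pi_1(X')=\pi$ by \cite[Theorem 7.8]{Kol}. For general $b\in B$, the projective variety
$$Z:=\{(x,c)\in X'\times C^m\ :\ h(x)+\sigma(c)=b\}$$
is smooth. The projection $Z\to X'$ is a base change of $\sigma$, and its general fiber is a general fiber $F$ of $\sigma$. By Example \ref{E1}, all its fibers are connected, and each contains a point where the projection is a submersion. So $Z$ is connected, and Nori's lemma \cite[Lemma 1.5]{Nor} gives the exactness of the first row in the commutative diagram
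$$\begin{array}{ccccccccc}
&&\pi_1(F)&\longrightarrow&\pi_1(Z)&\longrightarrow&\pi&\longrightarrow&1\\
&&\downarrow&&\downarrow&&\|&&\\
1&\longrightarrow&K_m&\longrightarrow&G_{n,p,m}&\longrightarrow&\pi&\longrightarrow&1.
\end{array}$$
The second row is exact since $\sigma_*$ is surjective. The left vertical arrow is an isomorphism by Example \ref{E1}. Hence $\pi_1(Z)\cong G_{n,p,m}$.
\end{exam}

{\em Thus $G_{n,p,m}$ is a projective group whose finiteness length in any characteristic other than $p$ exceeds that in characteristic $p$ by at least $n-2$.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K_{k+1}$ be the group of Example \ref{E1} for an elliptic curve. For $k$ large, all the factors of
$$G:=K_{k+1}\times\prod_{d_p>0}G_{d_p+2,\;p,\;k-d_p-1}$$
are defined. The finiteness length of a direct product is the minimum of those of its factors. The first factor has length $k$ over $\bZ$ and over every field. By \eqref{length}, the factor indexed by $p$ has length $k-d_p$ over $\bZ$ and $\bF_p$, and length $\geq k$ in every other characteristic. So $G$ has the stated finiteness properties. It is torsion-free and projective, and by the Lefschetz hyperplane theorem it is the fundamental group of a smooth projective surface.
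\end{proof}

\begin{rema}
The singular points are essential to the construction. On an aspherical compact K\"ahler $n$-fold, a form with finitely many zeros has $\ell_R\geq n$ for every ring $R$, by the argument for \eqref{conn}; this is the situation studied in \cite{LP}. Similarly, by (A), (B) and (C), the kernel of a homomorphism from a product of surface groups to a free abelian group has the same finiteness length over all fields.
\end{rema}

Our examples leave two problems open.

\begin{qu}
Is there a residually finite, or even linear, K\"ahler group whose finiteness length depends on the field? Is $\pi_1(X_{n,p})$ residually finite?
\end{qu}

\begin{qu}
Let $M$ be an aspherical compact K\"ahler manifold, and let $\chi:\pi_1(M)\to\bR$ be any non-zero homomorphism. Is $\ell_{\Bbbk}(\chi)$ independent of the field $\Bbbk$?
\end{qu}

\begin{thebibliography}{99}

\bibitem{BB} M. Bestvina and N. Brady, {\em Morse theory and finiteness properties of groups}, Invent. Math. {\bf 129} (1997), 445--470.

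\bibitem{BG} R. Bieri and R. Geoghegan, {\em Sigma invariants of direct products of groups}, Groups Geom. Dyn. {\bf 4} (2010), 251--261.

\bibitem{BR} R. Bieri and B. Renz, {\em Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. {\bf 63} (1988), 464--497.

\bibitem{BW} A. Borel and N. Wallach, {\em Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{BH} M. Bridson and A. Haefliger, {\em Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BL} M. Bridson and C. Llosa Isenrich, {\em Kodaira fibrations, K\"ahler groups, and finiteness properties}, Trans. Amer. Math. Soc. {\bf 372} (2019), 5869--5890.

\bibitem{Cou1} R. Coulon, {\em Asphericity and small cancellation theory for rotation families of groups}, Groups Geom. Dyn. {\bf 5} (2011), 729--765.

\bibitem{Cou2} R. Coulon, {\em On the geometry of Burnside quotients of torsion free hyperbolic groups}, Internat. J. Algebra Comput. {\bf 24} (2014), 251--345.

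\bibitem{DPS1} A. Dimca, \c{S}. Papadima and A. Suciu, {\em Quasi-K\"ahler Bestvina--Brady groups}, J. Algebraic Geom. {\bf 17} (2008), 185--197.

\bibitem{DPS2} A. Dimca, \c{S}. Papadima and A. Suciu, {\em Non-finiteness properties of fundamental groups of smooth projective varieties}, J. Reine Angew. Math. {\bf 629} (2009), 89--105.

\bibitem{EL} L. Ein and R. Lazarsfeld, {\em Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. {\bf 10} (1997), 243--258.

\bibitem{Eys} P. Eyssidieux, {\em Orbifold K\"ahler groups related to arithmetic complex hyperbolic lattices}, arXiv:1805.00767.

\bibitem{Kaz} D. Kazhdan, {\em Some applications of the Weil representation}, J. Analyse Math. {\bf 32} (1977), 235--248.

\bibitem{Kol} J. Koll\'ar, {\em Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. {\bf 113} (1993), 177--215.

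\bibitem{LI} C. Llosa Isenrich, {\em K\"ahler groups and subdirect products of surface groups}, Geom. Topol. {\bf 24} (2020), 971--1017.

\bibitem{LP} C. Llosa Isenrich and P. Py, {\em Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices}, Invent. Math. {\bf 235} (2024), 233--254.

\bibitem{NP} F. Nicol\'as and P. Py, {\em Irrational pencils and Betti numbers}, Ann. Fac. Sci. Toulouse Math. {\bf 32} (2023), 55--67.

\bibitem{Nor} M. Nori, {\em Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. {\bf 16} (1983), 305--344.

\bibitem{Sim} C. Simpson, {\em Lefschetz theorems for the integral leaves of a holomorphic one-form}, Compositio Math. {\bf 87} (1993), 99--113.

\bibitem{ST} M. Stover and D. Toledo, {\em Residual finiteness of central extensions of arithmetic lattices in $\mathrm{PU}(n,1)$}, arXiv:2108.12404.

\end{thebibliography}

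\end{document}
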